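# The rank of a randomly matched sum of two matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be arbitrary $d\times n$ matrices over an arbitrary field, and let $P$ be a random permutation matrix. The rank of $A+BP$ is at most the largest rank of a matrix that takes each of its columns from either $A$ or $BP$. We prove that the expected difference between these two ranks is $O(\log^{17}n)$, with an exponential tail, uniformly in $A$, $B$ and the field. The difference can be of order $\log n$.

It follows that a sparse random matrix with any prescribed row and column degrees has rank within a polylogarithmic term of its matching number, over all fields at once. For general degree distributions the known error was $o(n)$, under moment conditions. We obtain similar results for $r$-out hypergraphs with the identity replaced by any matrix, for eigenvalue multiplicities of random digraphs, and for intersections of randomly permuted codes.

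## 1 Introduction

Let $\mathbb F$ be a field, and let $A,B$ be $d\times n$ matrices over $\mathbb F$ with columns $a_1,\dots,a_n$ and $b_1,\dots,b_n$. For a permutation $\pi$ of $[n]$, let $M_\pi$ be the matrix with columns $a_i+b_{\pi(i)}$. Define the *structural rank*
$$\rho^*(\pi)=\max_{I\subseteq[n]}\ \operatorname{rank}\big(\{a_i:i\notin I\}\cup\{b_{\pi(i)}:i\in I\}\big).$$
Since minors are multilinear in the columns, $\rho^*(\pi)$ is the rank of the vectors $a_i+t_ib_{\pi(i)}$, where $t_1,\dots,t_n$ are indeterminates. Thus the *defect*
$$\Delta(\pi)=\rho^*(\pi)-\operatorname{rank}(M_\pi)$$
is non-negative. It counts the linear dependencies that are due to cancellation. We study $\Delta$ when $\pi$ is chosen uniformly at random (u.a.r.). Many of the usual models of sparse random matrices reduce to this one.

Cooper and Frieze [5] considered the incidence matrix of a 1-out 3-uniform hypergraph, that is, the identity with two random units added to each column. Here the structural rank is full. They showed that the co-rank over $GF(2)$ is bounded in probability, and found its limiting distribution. In contrast, for hypergraphs with independent edges the co-rank is linear in $n$; see Cooper, Frieze and Pegden [6].

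For matrices with given degree distributions, the structural bound is the matching number, whose limit was found by Bordenave, Lelarge and Salez [1]. Lelarge [12] conjectured that this bound is asymptotically tight. Coja-Oghlan, Ergür, Gao, Hetterich and Rolvien [2] proved this over every field and for very general entries. Their error term is $o(n)$, and the degree distributions are fixed and have a finite moment of order greater than two.

More precise results are known in particular cases. Huang [11] and Mészáros [14] treat regular degrees, and [3] gives a sufficient condition for full row rank. Glasgow, Kwan, Sah and Sawhney [10] show that the real rank of the random bipartite graph $G_{n,n,c/n}$ differs from its matching number by an amount bounded in probability, provided $c\ne \mathrm e$. Coja-Oghlan and Rolvien [4] give a fine description of the rank of the random $k$-XORSAT matrix outside its critical window.

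We show that the defect is at most polylogarithmic with no assumption on the matrices.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all $n\ge2$ and all $\mathbb F,d,A,B$. If $\pi$ is chosen u.a.r., then for every integer $x\geq 0$,*
$$\mathbb P(\Delta>x)\le 2\exp\left(-\frac{x}{C\log^{17}n}\right).\tag{1}$$
*In particular, $\mathbf E\,\Delta=O(\log^{17}n)$.*

If $A$ is the identity and $B=-A$, then $\Delta$ is the number of cycles of $\pi$, and $\mathbf E\,\Delta\sim\log n$. So the bound is best possible apart from the exponent 17, which we have not optimized. We do not obtain limiting distributions such as the one in [5].

We next give some consequences. Fix any row degrees and column degrees, each with sum $n\ge2$. Label the column half-edges and the row half-edges by $[n]$. Column half-edge $i$ belongs to column $\mathrm{col}(i)$ and has a weight $\alpha_i\in\mathbb F\setminus\{0\}$. Row half-edge $j$ belongs to row $\mathrm{row}(j)$ and has a weight $\beta_j\in\mathbb F\setminus\{0\}$. Joining $i$ to $\pi(i)$ gives the bipartite configuration model. Let $\nu$ be its matching number, and put
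$$H(t)=\sum_{i=1}^n t_i\,\alpha_i\beta_{\pi(i)}\,E_{\mathrm{row}(\pi(i)),\,\mathrm{col}(i)},\qquad H=H(1,\dots,1),$$
where the $E_{x,y}$ are matrix units.

**Theorem 2.** *For every $\gamma>0$ there is a constant $C_\gamma$ such that the following hold for all degree sequences.*

*(a) For every fixed matrix $M$, the difference $\operatorname{rank}(M+H(t))-\operatorname{rank}(M+H)$ satisfies (1). In particular, so does $\nu-\operatorname{rank}(H)$.*

*(b) If all weights are $1$, then with probability at least $1-n^{-\gamma}$,*
$$\nu-C_\gamma\log^{18}n\le\operatorname{rank}_{\mathbb F}(H)\le\nu\qquad\text{for all fields $\mathbb F$ simultaneously.}$$

*(c) If $H$ is square, then with probability at least $1-n^{-\gamma}$, every non-zero eigenvalue of $H$ in the algebraic closure of $\mathbb F$ has geometric multiplicity at most $C_\gamma\log^{18}n$.*

Critical and heavy-tailed degree sequences are included. Parts (b) and (c) pass to simple graphs whenever the probability of being simple is at least $n^{-O(1)}$.

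Part (c) has a meaning in control theory. The number of inputs needed to control the complex linear system with matrix $H$ is the largest geometric multiplicity of an eigenvalue [17]. For a random digraph on $n_0$ vertices with any degrees and unit weights, this is therefore $n_0-\nu+O(\log^{18}n)$ with high probability. Thus the count of Liu, Slotine and Barabási [13], which assumes generic weights, is nearly exact without that assumption.

The next theorem concerns columns that are sums of independent vectors.

**Theorem 3.** *Let $n\geq 2$, let $x_1,\dots,x_n\in\mathbb F^d$ be fixed, and let $\eta_1,\dots,\eta_s$ be finitely supported distributions on $\mathbb F^d$. Let $M$ have columns $x_i+\xi_{i1}+\dots+\xi_{is}$, where the $\xi_{ij}$ are independent and $\xi_{ij}$ has distribution $\eta_j$. Let $\tau$ be the largest rank obtained by selecting one of the $s+1$ summands from each column. Then $\operatorname{rank}(M)\le\tau$ and*
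$$\mathbf E(\tau-\operatorname{rank}(M))=O(s\log^{17}n).$$

The $r$-out model of [5], with replacement, is the case where the $x_i$ list each unit vector $r$ times and each $\eta_j$ is uniform on the unit vectors. If instead $x_i=0$, then $M$ is a random XORSAT matrix and $\tau$ is the number of keys that cuckoo hashing can store. The agreement of the thresholds for these two problems was shown in [7]. By Theorem 3 the two quantities agree up to a polylogarithmic term at every density, and for non-uniform choices as well.

Finally, for a subspace $\mathcal C\subseteq\mathbb F^n$, let $\mathcal C_I$ consist of its vectors supported in $I$.

**Theorem 4.** *Let $\mathcal C$ be any subspace of $\mathbb F^n$, $n\ge2$, and let $\mathcal D$ be obtained from any fixed subspace by permuting the coordinates u.a.r. Then*
$$\dim(\mathcal C\cap\mathcal D)-\max_{I\subseteq[n]}\big(\dim\mathcal C_I+\dim\mathcal D_I-|I|\big)$$
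*is non-negative and satisfies (1).*

**Notation.** Throughout, $L=\lfloor\log_2n\rfloor+1$ and $w=L^2$. We write $\mathrm e$ for the base of natural logarithms and $\langle x\rangle$ for the span of $x$. A vector over $\mathbb F(t_1,\dots,t_n)$ is *constant* if its entries lie in $\mathbb F$. Unless otherwise indicated, numerical constants are absolute.

### Outline of the proof

We prove a conditional form of Theorem 1, which allows us to sum over all primes or all eigenvalues. Let $h$ be a non-negative integer-valued function on permutations such that
$$|h(\pi)-h(\pi')|\le2\,|\{i:\pi(i)\ne\pi'(i)\}|.\tag{2}$$

**Theorem 5.** *There is an absolute constant $C$ such that, in the setting of Theorem 1, for every such $h$ and every integer $x\ge0$,*
$$\mathbb P(\Delta>h+x)\le2\exp\left(-\frac{x}{C\log^{17}n}\right)\mathbb P(\Delta>h).$$

Theorem 1 follows by taking $h=0$. The main steps are as follows.

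1. We set the $t_i$ equal to $1$ one at a time, in random order. A column is *critical* if doing this to it lowers the rank, so we must bound the number of critical columns. In Section 2 we show that they are partially ordered. The order is a version of the Dulmage–Mendelsohn decomposition (see [15]).
2. In Section 3 we use the fact that a critical column stays critical until the rank next drops. This bounds the rate at which critical columns appear.
3. In Section 4 we show that large antichains are rare. If there are many critical columns, they therefore form long chains.
4. In Section 5 we associate with a typical column in such a chain a set of pairs $(i,j)$ that could replace it. In Sections 6 and 7 we use one switching when this set is small and the opposite switching when it is large. Each marks the position in the chain where it was applied, and so can be undone in few ways.

## 2 Frozen ports and critical links

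Call the column indices of $A$ *left ports* and those of $B$ *right ports*. A port carries the corresponding vector $a_i$ or $b_j$. A *link* $e=(i,j)$ joins a left port to a right port, and is marked either *plain* or *generic*. Put
$$z_e=a_i+b_j,\qquad v_e=a_i+t_ib_j.$$
The vector of $e$ is $z_e$ if $e$ is plain, and $v_e$ if $e$ is generic.

A *system* $\sigma$ is a set of links, no two of which share a port. A *state* is a system with $n$ links. Let $V(\sigma)$ be the span over $\mathbb F(t_1,\dots,t_n)$ of the vectors of the links of $\sigma$, and let $\rho(\sigma)=\dim V(\sigma)$. Making one generic link plain lowers $\rho$ by $0$ or $1$.

Following the terminology of [2], a port is *frozen* in $\sigma$ if its vector lies in $V(\sigma)$. This applies whether or not $\sigma$ uses the port. A link of $\sigma$ has both ports frozen or neither, and in the first case we call the link frozen. A generic link that is not frozen is *free*. Let $\sigma^\circ$ be $\sigma$ with its free links deleted.

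**Lemma 6.** *(a) Let $U$ be spanned by vectors that do not involve $t_i$, and let $a,b$ be constant. If $a+t_ib\in U$, then $a,b\in U$. If $U+\langle a+t_ib\rangle$ contains a constant vector outside $U$, then it contains $a$ and $b$.*

*(b) The vectors of the free links of $\sigma$ are linearly independent modulo $V(\sigma^\circ)$. The spaces $V(\sigma)$ and $V(\sigma^\circ)$ contain the same constant vectors.*

*Proof.* (a) The space $U$ is defined by linear equations that do not involve $t_i$. Any such equation satisfied by $a+t_ib$ is satisfied by $a$ and $b$. For the second statement, if $x$ is the constant vector then $U+\langle a+t_ib\rangle=U+\langle x\rangle$, and the first statement applies to this space.

(b) Let $f$ be free, and apply (a) with $U=V(\sigma-f)$. We see that $v_f\notin U$, and that every constant vector of $V(\sigma)$ lies in $U$. So $v_f$ has coefficient zero in every expression of a constant vector in terms of the links of $\sigma$. This includes the zero vector. ∎

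In particular, deleting free links does not change the set of frozen ports.

For a generic link $g$ of $\sigma$, let $N(g)=N_\sigma(g)$ be the set of those left ports of generic links of $\sigma$ that are not frozen in $\sigma-g$. We write $f\in N(g)$ if the left port of $f$ is in this set. Call $g$ *loose* if neither of its ports is frozen in $\sigma-g$. A loose link satisfies $g\in N(g)$ and, by Lemma 6(a), $v_g\notin V(\sigma-g)$. Let
$$\mathcal N(\sigma)=\{N(g):g\text{ is loose}\},$$
ordered by inclusion.

A generic link $e=(i,j)$ is *critical* if making it plain lowers $\rho$. This means that $z_e\in V(\sigma-e)$ and $v_e\notin V(\sigma-e)$. As $v_e\equiv(1-t_i)a_i$ modulo $z_e$, the link $e$ is critical if and only if it is loose and $z_e\in V(\sigma-e)$. Let $K(\sigma)$ be the number of critical links. For critical links $g,e$, write $g\preceq e$ if $e\in N(g)$.

**Lemma 7.** *(a) If $f\in N(g)$, then every port frozen in $\sigma-g$ is frozen in $\sigma-f$, and so $N(f)\subseteq N(g)$. If also $f\ne g$ and $g\in N(f)$, then $f$ is loose.*

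*(b) The relation $\preceq$ is a partial order, and $g\preceq e$ if and only if $N(e)\subseteq N(g)$. For distinct critical links $g,e$,*
$$g\prec e\iff z_e\notin V(\sigma-e-g).\tag{3}$$

*Proof.* (a) If $f\ne g$, then $f$ is free in $\sigma-g$. So the ports frozen in $\sigma-g$ are frozen in $\sigma-g-f$. If also $g\in N(f)$, then $\sigma-f$ and $\sigma-g$ have the same frozen ports, and these do not include the ports of $f$.

(b) If $z_e\in V(\sigma-e-g)$, then $V(\sigma-g)$ contains both $z_e$ and $v_e$, so $e\notin N(g)$. Conversely, if $e\notin N(g)$, then $z_e\in V(\sigma-e-g)+\langle v_e\rangle$. The coefficient of $v_e$ is zero, since $z_e\in V(\sigma-e)$ and $v_e\notin V(\sigma-e)$. This proves (3).

If $e\preceq g$ and $e\neq g$, then $g$ is free in $\sigma-e$, so $z_e\in V(\sigma-e-g)$. This gives antisymmetry. The other statements follow from (a). ∎

A *critical pair* $(\omega,e)$ consists of a state $\omega$ and a critical link $e$ of $\omega$. Its *base* is $D=(\omega-e)^\circ$, and we put $u=n-|D|$. Say that a system $\sigma$ *extends* $D$ if $\sigma\supseteq D$ and the vectors of $\sigma\setminus D$ are linearly independent modulo $V(D)$.

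**Lemma 8.** *Let $(\omega,e)$ be a critical pair with base $D$.*

*(a) The state $\omega$ extends $D$, and $z_e\in V(D)$. Every generic link of $D$ is frozen in $D$, and no port unused by $D$ is frozen in $D$. The set $N_\omega(e)$ consists of the $u$ left ports unused by $D$.*

*(b) If $\sigma$ extends $D$, then a link of $D$ is critical in $\sigma$ if and only if it is critical in $D$, and the two orders on these links agree. The critical links of $D$ are the critical links $g$ of $\omega$ with $e\not\preceq g$.*

*Proof.* Part (a) follows from Lemma 6(b) and the fact that $e$ is critical. For (b), if $x\in V(D)$ and $G\subseteq D$, then independence gives
$$x\in V(\sigma\setminus G)\iff x\in V(D\setminus G).\tag{4}$$
The ports of the generic links of $D$ have their vectors in $V(D)$. So we may apply (4) to the definition of a critical link, and to (3). ∎

Both of our main switchings use the following identity.

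**Lemma 9.** *Let $f=(k,l)$ be a generic link of $\sigma$. Let $i$ and $j$ be a left and a right port unused by $\sigma$, with $a_i+b_j\in V(\sigma-f)$. Let $\sigma^+$ be obtained by replacing $f$ with the generic links $(i,l)$ and $(k,j)$. Then*
$$V(\sigma^+)=\phi\big(V(\sigma)+\langle a_i+t_ib_l\rangle\big),\tag{5}$$
*where $\phi$ is the field automorphism that sends $t_k$ to $t_kt_i$ and fixes $\mathbb F$ and the other indeterminates.*

*Proof.* The map $\phi$ fixes $a_i+t_ib_l$ and the vector of each link of $\sigma-f$. Also
$$(a_k+t_kb_j)+t_k(a_i+t_ib_l)=\phi(v_f)+t_k(a_i+b_j).\qquad∎$$

Note that applying $\phi$ to a subspace does not change its constant vectors.

## 3 Making the links plain one at a time

Choose $\pi$ u.a.r., and let $\omega_n$ be the state with links $(i,\pi(i))$, all generic. Make the links plain in a random order, giving states $\omega_n,\omega_{n-1},\dots,\omega_0$. Then $\omega_m$ is uniform over the states with $m$ generic links, and $\Delta=\rho(\omega_n)-\rho(\omega_0)$.

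Fix $0<\theta\le1$. For a state $\omega$ with permutation $\pi$ and $m\ge1$ generic links, define
$$\Psi(\omega)=\rho^*(\pi)-\rho(\omega)-h(\pi)-1,\qquad
\mu(\omega)=\frac{\mathbf 1\{\Psi(\omega)\ge0\}\,\mathrm e^{\theta\Psi(\omega)}}{m\binom nm\,n!}.$$
We give a critical pair $(\omega,e)$ the weight $\mu(\omega)$, and write $\mu\{\cdot\}$ for the total weight of a set of states or pairs. Put
$$Z=\mathbf E\big(\mathrm e^{\theta(\Delta-h-1)}\mathbf 1\{\Delta>h\}\big),\qquad X=\sum_\omega\mu(\omega)K(\omega).$$
Since $\Psi\le\Delta-h-1$, the states with $m$ generic links have total weight at most $Z/m$. Hence
$$\sum_\omega\mu(\omega)\le LZ.\tag{6}$$

The step from $\omega_m$ lowers the rank with conditional probability $K(\omega_m)/m$, and each such step raises $\Psi$ by one. Therefore, as in the Margulis–Russo formula,
$$X=\mathbf E\sum_{s=0}^{\Delta-h-2}\mathrm e^{\theta s}=\frac{Z-\mathbb P(\Delta>h)}{\mathrm e^\theta-1}.\tag{7}$$
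For the same reason, for any positive integer $s$,
$$\mu\{(\omega,e):\Psi(\omega)<s\}\le sZ.\tag{8}$$

Our aim is to prove that, for an absolute constant $C_0\geq 1$,
$$X\le C_0L^{17}Z.\tag{9}$$
Given (9), choose $\theta$ so that $\mathrm e^\theta-1=1/(2C_0L^{17})$. Then (7) gives $Z\le2\,\mathbb P(\Delta>h)$, and Theorem 5 follows from Markov's inequality. Since $X\le nZ$, we may assume that $n$ is large and $Z>0$.

We need to compare the weights of nearby states. Suppose $\omega'$ is obtained from $\omega$ by replacing $r$ links. By (2), $|\Psi(\omega)-\Psi(\omega')|\le4r$. So if $\Psi(\omega)\ge4r$ and $\omega$ has $m$ generic links, then
$$\mu(\omega)\le \mathrm e^{4r}\mu(\omega')\times
\begin{cases}1&\text{if $\omega'$ has $m$ generic links,}\\[2pt]
\dfrac{m-1}{n-m+1}&\text{if $\omega'$ has $m-1\geq1$ generic links.}\end{cases}\tag{10}$$

Now let $D$ be a base, and let $p=(i,j)$ be a pair of ports unused by $D$ with $z_p\in V(D)$. Let $J(D,p)$ be the number of plain links $g$ of $D$ that are not frozen in $D$ and satisfy
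$$z_g\in V(D-g)+\langle z_p\rangle.$$

**Lemma 10.** *For any $\kappa\ge1$,*
$$\sum\mu(\omega)\,\frac{m}{n-m}\,J(D,e)\le2\kappa(X+Z).$$
*Here the sum is over critical pairs $(\omega,e)$ with $K(\omega)<2\kappa$ and with $m<n$ generic links, and $D$ is the base of the pair.*

*Proof.* Divide the sequence $\omega_n,\dots,\omega_0$ into *phases* on which the rank is constant. Within a phase a critical link $e$ stays critical. Indeed, if making $g$ plain preserves the rank, then $g\neq e$, and making both $g$ and $e$ plain still lowers it.

For $m<n$, call a critical link of $\omega_m$ *new* if $\omega_m$ starts a phase, or if the link was not critical in $\omega_{m+1}$. Each phase contains fewer than $2\kappa$ pairs $(\omega_m,e)$ with $e$ new and $K(\omega_m)<2\kappa$. The sum over phases of $\mathbf 1\{\Psi\ge0\}\mathrm e^{\theta\Psi}$ has expectation $X+Z$. So it suffices to show that, given $\omega_m=\omega$, the link $e$ is new with probability at least $J(D,e)/(n-m)$.

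The last link $g$ to have been made plain is uniform among the $n-m$ plain links of $\omega$. Suppose it is counted by $J(D,e)$. Making $e$ plain in $\omega_{m+1}$ gives the span
$$V(\omega-e-g)+\langle z_e\rangle+\langle v_g\rangle.$$
This contains $z_g$, and so contains $V(\omega-e)$. It is strictly larger, because $g$ is not frozen in $\omega-e$. Its dimension is thus at least $\rho(\omega)$. So either $\rho(\omega_{m+1})>\rho(\omega)$, or $e$ is not critical in $\omega_{m+1}$. In both cases $e$ is new. ∎

## 4 Large antichains are rare

Call a state $\omega$ *wide* if $\mathcal N(\omega)$ contains an antichain of more than $w$ sets. If $\omega$ is not wide, then by Dilworth's theorem [8] the family $\mathcal N(\omega)$ can be partitioned into at most $w$ chains. By Lemma 7(b), so can the set of critical links.

**Lemma 11.** *For large $n$, $\ \mu\{\omega:\omega\text{ is wide and }\Psi(\omega)\ge4L\}\le n^{-10}Z$.*

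*Proof.* The *block* of a set $N\in\mathcal N(\omega)$ is the set of loose links $g$ with $N(g)=N$. For each wide state, the pigeonhole principle gives an antichain $N_1,\dots,N_L$ whose blocks $B_1,\dots,B_L$ all have size in $[s,2s)$, where $s\le n$ is a power of two. Fix one such antichain, and choose $g_q=(i_q,j_q)\in B_q$ for $q=1,\dots,L$. Let
$$U=V(\omega\setminus\{g_1,\dots,g_L\}).$$

The links $g_q$ are loose, so their vectors are independent modulo $U$. For $q'\ne q$ we have $g_q\notin N_{q'}$ by Lemma 7(a), so the ports of $g_q$ are frozen in $\omega-g_{q'}$. Their vectors therefore lie in $U+\langle v_{g_q}\rangle$, and they do not lie in $U$. Consequently the classes $y_q$ of the vectors $a_{i_q}$ form a basis of $V(\omega)/U$, and
$$b_{j_q}\equiv\gamma_qy_q\pmod U,\qquad\gamma_q\ne0.\tag{11}$$
The scalars $\gamma_q$ do not involve $t_{i_1},\dots,t_{i_L}$, because $U$ is spanned by vectors that do not.

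Let $\chi$ be a permutation of $[L]$ with a single cycle. Obtain $\omega'$ by replacing each $g_q$ with the generic link $g_q'=(i_q,j_{\chi(q)})$. Modulo $U$ the new vectors are
$$y_q+t_{i_q}\gamma_{\chi(q)}\,y_{\chi(q)}.$$
They are independent, as their determinant is $1\pm\prod_q t_{i_q}\gamma_q$. Any $L-1$ of them form a path, and so are annihilated by a linear form that is non-zero on every $y_q$. Thus, after deleting any one new link, none of the $2L$ ports is frozen. By Lemma 7(a), the new links all lie in one block $B'$ of $\omega'$.

We claim that every other link $f\in B'$ belongs to $B_1\cup\dots\cup B_L$.

First, $f\in N_q$ for some $q$. Otherwise its ports would have their vectors in $\bigcap_qV(\omega-g_q)=U$, contrary to $f\in N_{\omega'}(g_1')$.

Second, $g_{q'}\in N_\omega(f)$ for some $q'$. Otherwise all $2L$ ports are frozen in $\omega-f$, so $V(\omega'-f)\subseteq V(\omega-f)$. These spaces have the same dimension, since the old links and the new links are each independent modulo $U$. Then $g_1'$ is frozen in $\omega'-f$, contrary to $g_1'\in N_{\omega'}(f)$.

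Hence $N_{q'}\subseteq N_\omega(f)\subseteq N_q$, and so $q=q'$. Lemma 7(a) now gives $f\in B_q$, as claimed. In particular $|B'|\le2sL$.

It follows that the weight in the lemma is at most
$$\sum_s\ \mathrm e^{4L}\,\frac{n\binom{2sL}{L}}{s^L(L-1)!}\cdot LZ\ \le\ \frac{L^2\,n\,(2\mathrm e^5)^L}{(L-1)!}\,Z\ \le\ n^{-10}Z.$$

**Explanation:** There are at least $s^L(L-1)!$ choices of the $g_q$ and $\chi$. Given $\omega'$, there are at most $n$ choices for $B'$, and at most $\binom{2sL}{L}$ for the set of new links. This set determines $U$, and then (11) determines the original links. Now apply (10) and (6), and sum over the $L$ values of $s$. ∎

## 5 Good critical pairs

In proving (9) we may assume that $X\ge L^{17}Z$. Choose a power of two $\kappa\le n$ such that the critical pairs with $\kappa\le K(\omega)<2\kappa$ have weight at least $X/L$. By (6), $X/L\le2\kappa LZ$, so
$$\kappa\ge L^{15}/2.\tag{12}$$
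Put $W=16w$ and $S=32\kappa L$.

Call a state with $m$ generic links *good* if
$$\kappa\le K(\omega)<2\kappa,\qquad\Psi(\omega)\ge4L+8,\qquad\omega\text{ is not wide},\qquad m\le n-n/\kappa.$$
Among the pairs satisfying the first condition, the second condition excludes weight at most $(4L+8)Z$, by (8). The third then excludes at most $Z$, by Lemma 11. The fourth excludes at most $2n/\kappa$ values of $m$, each contributing at most $2\kappa Z/m\le4\kappa Z/n$. So the critical pairs in good states have weight at least $3X/(4L)$.

In each good state, fix a partition of the critical links into at most $w$ chains. If $e$ is not first in its chain, its *anchor* $c$ is its predecessor in that chain. Call $e$ *well placed* if the following hold, where $g$ ranges over the critical links of $\omega$.

1. The link $e$ is neither first nor last in its chain.
2. At most $W$ links satisfy $g\preceq e$ and $g\not\preceq c$.
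3. At most $W$ links satisfy $c\preceq g$ and $e\not\preceq g$.
4. At least $\kappa/4$ links satisfy $e\not\preceq g$.

Write $K=K(\omega)$. Condition 1 fails for at most $2w$ links. Along a chain, the sets in condition 2 are disjoint, as are those in condition 3. So these two conditions fail for at most $2wK/W=K/8$ links. Condition 4 can fail only for the first $\lceil K/4\rceil$ links of a linear extension of $\preceq$. By (12), at least half of the critical links are well placed.

Call a critical pair $(\omega,e)$ with base $D$ *good* if $\omega$ is good, $e$ is well placed, and $J(D,e)\le S(n-m)/m$. By Lemma 10, the last condition excludes weight at most $4\kappa X/S=X/(8L)$. Hence
$$\mu\{\text{good pairs}\}\ge\frac{X}{4L}.\tag{13}$$

For a good pair, condition 1 gives $u\ge2$. By Lemma 8(b), condition 4 says that $K(D)\ge\kappa/4$, and condition 3 says that at most $W$ critical links $g$ of $D$ satisfy $c\preceq g$. The critical links of $D$ are covered by $w$ chains, and each chain has at most $W$ elements with this last property. Therefore
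$$\text{the good pairs with a given base $D$ have at most $wW$ different anchors.}\tag{14}$$

Let $Q(D,c)$ be the set of pairs $p=(i,j)$ of ports unused by $D$ such that
$$z_p\in V(D),\qquad z_p\notin V(D-c),\qquad J(D,p)\le S(n-m)/m.$$
Here $m$ is determined by $D$, which has $n-m$ plain links. A good pair has $e\in Q(D,c)$, by (3).

Let $\lambda\ge4$ be a parameter, to be chosen later. A good pair is *light* if $|Q(D,c)|\le\lambda u$, and *heavy* otherwise.

## 6 Light pairs: inserting a critical link

Call $N\in\mathcal N(\omega)$ *prominent* if there is no $N'\in\mathcal N(\omega)$ with
$$N'\subsetneq N,\qquad|N'|>\Big(1-\frac1{4w}\Big)|N|.\tag{15}$$
A chain contains at most $1+4w\log n\le5wL$ prominent sets. So a state that is not wide has at most $5w^2L$ of them.

Let $(\omega,e)$ be a good pair, with $e=(i,j)$ and base $D$. Put $\sigma=\omega-e$ and $N=N_\omega(e)$. For any of the $u-1$ free links $f=(k,l)$ of $\sigma$, let $\omega'$ be the state obtained by replacing $e$ and $f$ with the generic links
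$$g_1=(i,l),\qquad g_2=(k,j).$$
Thus $\omega'=\sigma^+$ in the notation of Lemma 9.

**Lemma 12.** *For every choice of $f$ we have $K(\omega')\ge\kappa/4$ and $N\in\mathcal N(\omega')$. For at least $u/4$ choices of $f$, the set $N$ is prominent in $\omega'$.*

*Proof.* Since $a_i\notin V(\sigma)$, equation (5) and Lemma 6(a) give $\rho(\omega')=\rho(\sigma)+1=\rho(D)+u$. So $\omega'$ extends $D$, and $K(\omega')\ge K(D)\ge\kappa/4$ by Lemma 8(b).

Call a constant vector *extra* if it is not in $V(D)$. The spaces $V(\sigma)$ and $V(\sigma-f)$ contain no extra vector. Suppose that $V(\omega'-g_2)$ contains one. By Lemma 6(a) it contains $a_i$ and $b_l$, and so equals $V(\sigma-f)+\langle a_i\rangle$. Similarly, if $V(\omega'-g_1)$ contains an extra vector, then it contains $a_k$ and $b_j$. As $a_i+b_j\in V(D)$, it too equals $V(\sigma-f)+\langle a_i\rangle$. In either case both $i$ and $j$ are frozen, so the deleted link is not loose.

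The two cases cannot both occur. If they did, then $v_f\in V(\sigma-f)+\langle a_i\rangle$, and since $v_f\notin V(\sigma-f)$ we would have $a_i\in V(\sigma)$. So for some $g\in\{g_1,g_2\}$, the system $\omega'-g$ has the same frozen ports as $D$. This $g$ is loose and $N_{\omega'}(g)=N$. Thus $N\in\mathcal N(\omega')$.

We next show that
$$N'\in\mathcal N(\omega')\text{ and }N'\subsetneq N\quad\Longrightarrow\quad N'\in\mathcal N(\omega)\text{ and }k\notin N'.\tag{16}$$
Write $N'=N_{\omega'}(g)$ with $g$ loose. Then $g\in N$, and $V(\omega'-g)$ contains an extra vector. By the above, $g\notin\{g_1,g_2\}$, so $g$ is a free link of $\sigma$ other than $f$. Apply Lemma 9 to $\sigma-g$, and then Lemma 6(a). We find that $V(\omega'-g)$ contains $b_l$, and that
$$V(\omega'-g)=\phi\big(V(\sigma-g)+\langle a_i\rangle\big)=\phi\big(V(\omega-g)\big).$$
So $\omega'-g$ and $\omega-g$ have the same frozen ports. It follows that $g$ is loose in $\omega$ and $N_\omega(g)=N'$. Also $f$ is frozen in $\omega-g$, so $k\notin N'$. This proves (16).

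Consider the sets $N'\in\mathcal N(\omega)$ that satisfy (15). At most $w$ of them are minimal, as $\omega$ is not wide, and each omits fewer than $u/(4w)$ elements of $N$. So at least $u-1-u/4\ge u/4$ ports $k\in N\setminus\{i\}$ lie in all of these sets. For the corresponding links $f$, statement (16) shows that $N$ is prominent in $\omega'$. ∎

**Lemma 13.** *There is an absolute constant $C_1$ such that $\mu\{\text{light pairs}\}\le C_1\lambda L^9X/\kappa$.*

*Proof.* Let each light pair send a charge $1/u$ to $\omega'$, for each $f$ that makes $N$ prominent. It sends at least $1/4$ in total.

Given $\omega'$, a choice of prominent set $N$ determines $u=|N|$. It also determines $D$, which consists of the links whose left ports are not in $N$. By (14) there are at most $wW$ choices for $c$, and then at most $\lambda u$ choices for $e\in Q(D,c)$. These determine $f$ and $\omega$. So $\omega'$ receives at most $wW\lambda$ for each of its prominent sets.

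Every state $\omega'$ that receives a charge has $\Psi(\omega')\ge4L$ and $K(\omega')\ge\kappa/4$. The states with $K\ge\kappa/4$ have total weight at most $4X/\kappa$. Using (10), and Lemma 11 for the wide states, we get
$$\tfrac14\,\mu\{\text{light pairs}\}\le \mathrm e^8\,wW\lambda\left(5w^2L\cdot\frac{4X}{\kappa}+n\cdot n^{-10}Z\right).$$
The lemma follows, as $w^3WL=16L^9$ and $n^{-9}Z\le X/\kappa$. ∎

## 7 Heavy pairs: Proof of Theorem 5

Let $(\omega,e)$ be a good pair with base $D$ and anchor $c$. Let $p=(i,j)\in Q(D,c)$ share no port with $e$. The ports $i$ and $j$ belong to free links $(i,l)$ and $(k,j)$ of $\omega-e$. These links are distinct, since a generic link $(i,j)$ would be frozen by $z_p\in V(D)$.

Let $\omega''$ be obtained by replacing these two links with the *plain* link $p$ and the generic link $f=(k,l)$.

**Lemma 14.** *The pair $(\omega'',e)$ is critical, with base $D+p$. In $\omega''$, at most $W$ critical links $g$ satisfy $g\preceq e$.*

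*Proof.* Let $\sigma=\omega''-e-p$. As $z_p\in V(D)$, we have $V(\sigma)=V(\omega''-e)$, and Lemma 9 applies with $\sigma^+=\omega-e$. By (5), every constant vector of $V(\sigma)$ lies in $V(\omega-e)$, and hence in $V(D)$. So $\omega''-e$ has the same frozen ports as $D$. Since $z_e\in V(D)$, this proves the first statement.

Now suppose that $g\prec e$ in $\omega''$. By Lemma 8(b), $g$ is a critical link of $D+p$, so $V(D+p-g)\ne V(D)$. This forces
$$z_p\in V(D-g).\tag{17}$$
Thus $V(D+p-g)=V(D-g)$, and $g$ is critical in $D$ and in $\omega$. By (3) in $\omega''$, we have $z_e\notin V(D-g)$. By (4) and (3), $g\prec e$ in $\omega$ as well.

Since $z_p\notin V(D-c)$, equation (17) shows that $g\ne c$. If $g\prec c$ in $D$, then $c$ is free in $D-g$. Then (17) and Lemma 6(b) give $z_p\in V(D-g-c)$, which is again impossible. So $g\not\preceq c$.

Hence every $g$ with $g\preceq e$ in $\omega''$, including $e$ itself, is among the links counted by condition 2 of Section 5. ∎

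**Lemma 15.** *There is an absolute constant $C_2$ such that $\mu\{\text{heavy pairs}\}\le C_2\kappa L^6Z/\lambda$.*

*Proof.* Let each heavy pair $(\omega,e)$ send a charge $1/u$ to $(\omega'',e)$, for each $p$ as above. At most $2u$ members of $Q(D,c)$ share a port with $e$, so it sends at least $\lambda-2\ge\lambda/2$ in total.

Consider a pair $(\omega'',e)$ that receives a charge. It determines its base $D''=D+p$, and hence $u$ and $m$. The link $p$ is one of the plain links $g$ of $D''$ that are not frozen in $D''$ and satisfy $z_g\in V(D''-g)$. There are exactly $1+J(D,p)$ such links, and this is at most $1+S(n-m)/m$. There are at most $u$ choices for $f$, and together $p$ and $f$ determine $\omega$. So the charge received is at most $1+S(n-m)/m$.

As $m\le n-n/\kappa$, we have
$$\frac{m-1}{n-m+1}\left(1+\frac{S(n-m)}{m}\right)\le\kappa+S\le2S.$$
Also $\Psi(\omega'')\ge4L$. If $\omega''$ is not wide, then by Lemma 14 there are at most $wW$ links $e$ for which $(\omega'',e)$ receives a charge. Using (10), (6) and Lemma 11,
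$$\frac\lambda2\,\mu\{\text{heavy pairs}\}\le \mathrm e^8\cdot2S\,\big(wW\cdot LZ+n\cdot n^{-10}Z\big).$$
The lemma follows, as $S=32\kappa L$ and $wW=16L^4$. ∎

To finish, put $\lambda=\kappa/(8C_1L^{10})$. By (12), $\lambda\ge4$ for large $n$. Then (13) and Lemmas 13 and 15 give
$$\frac{X}{4L}\le\frac{X}{8L}+8C_1C_2L^{16}Z.$$
This proves (9), and completes the proof of Theorems 5 and 1. ∎

## 8 Further comments: Proofs of Theorems 2, 3 and 4

### 8.1 Prescribed degrees: Proof of Theorem 2

(a) Suppose $H$ has $n_0$ rows. We work in $\mathbb F^{n_0}\oplus\mathbb F^n$, and write $\varepsilon_x$ for unit vectors. Put
$$a_i=(0,\varepsilon_i),\qquad b_j=(-\beta_j\varepsilon_{\mathrm{row}(j)},0).$$
For each column index $y$ of $H$, define the fixed vector
$$q_y=\Big(M\varepsilon_y,\ \sum_{i:\,\mathrm{col}(i)=y}\alpha_i\varepsilon_i\Big).$$
Subtracting $\sum_{i:\,\mathrm{col}(i)=y}\alpha_i(a_i+t_ib_{\pi(i)})$ from $q_y$ leaves $((M+H(t))\varepsilon_y,0)$. So the vectors $q_y$ and $a_i+t_ib_{\pi(i)}$ together have rank $n+\operatorname{rank}(M+H(t))$. The same holds when all $t_i=1$.

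Now regard the $a_i$ and $b_j$ as vectors in the quotient by the span of the $q_y$. Their defect is $\operatorname{rank}(M+H(t))-\operatorname{rank}(M+H)$, and Theorem 1 applies. The non-zero entries of $H(t)$ are algebraically independent, so $\operatorname{rank}(H(t))=\nu$, as in Edmonds [9].

(b) The rank of the integer matrix $H$ over a field depends only on the characteristic $p$. Let $\Delta_p$ be the corresponding defect, and let $\delta=1/(C\log^{17}n)$. Every defect satisfies (2), since it is a difference of two ranks. So we may apply Theorem 5 over $GF(p)$ with $h=\Delta_0$.

If $\Delta_p>\Delta_0$, then $p$ divides every minor of $H$ of order $\operatorname{rank}_{\mathbb Q}(H)$. Some such minor is non-zero. Its absolute value is at most the product of the non-zero column sums of $H$, which is at most $2^n$. So for each $\pi$, at most $n$ primes satisfy $\Delta_p>\Delta_0$. Hence
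$$\sum_p\mathbb P(\Delta_p>\Delta_0+x)\le2\mathrm e^{-\delta x}\sum_p\mathbb P(\Delta_p>\Delta_0)\le2n\,\mathrm e^{-\delta x}.$$
Combine this with (1) for $\Delta_0$, and take $x$ to be a sufficiently large multiple of $\log^{18}n$.

(c) Work over the algebraic closure, and for $\zeta\ne0$ let $M$ be $-\zeta$ times the identity. Setting all $t_i=0$ shows that $M+H(t)$ is non-singular. So the defect $\Delta_\zeta$ in (a) is the geometric multiplicity of $\zeta$. As $\operatorname{rank}(H)\le n$, there are at most $n$ non-zero eigenvalues. Theorem 5 with $h=0$ gives
$$\sum_{\zeta\ne0}\mathbb P(\Delta_\zeta>x)\le2\mathrm e^{-\delta x}\sum_{\zeta\ne0}\mathbb P(\Delta_\zeta>0)\le2n\,\mathrm e^{-\delta x},$$
and we choose $x$ as before. ∎

### 8.2 Independent summands: Proof of Theorem 3

For $0\le j\le s$, let $M_j$ have columns
$$x_i+\sum_{q\le j}t_{iq}\xi_{iq}+\sum_{q>j}\xi_{iq},$$
where the $t_{iq}$ are indeterminates. Then $M_0=M$, and $\operatorname{rank}(M_s)=\tau$ by multilinearity.

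Fix $j\geq1$. Condition on all $\xi_{iq}$ with $q\ne j$, and on the multiset $\{\xi_{1j},\dots,\xi_{nj}\}$. The order of this multiset is uniformly random. So Theorem 1, over the field $\mathbb F(t_{iq}:q<j)$, gives
$$\mathbf E\big(\operatorname{rank}(M_j)-\operatorname{rank}(M_{j-1})\big)=O(\log^{17}n).$$
Each difference is non-negative, and we sum over $j$. ∎

### 8.3 Intersections of codes: Proof of Theorem 4

Let $H_1$ and $H_2$ be matrices whose kernels are the two fixed subspaces. Put $a_i=(H_1\varepsilon_i,0)$ and $b_j=(0,H_2\varepsilon_j)$. The kernel of $M_\pi$ is $\mathcal C\cap\mathcal D$. The families $(a_i)$ and $(b_{\pi(i)})$ have rank functions
$$r_1(I)=|I|-\dim\mathcal C_I,\qquad r_2(I)=|I|-\dim\mathcal D_I.$$
The matroid union theorem [16, Chapter 42] states that
$$\max_I\big(r_1([n]\setminus I)+r_2(I)\big)=\min_I\big(n-|I|+r_1(I)+r_2(I)\big).$$
The left side is $\rho^*(\pi)$. So the quantity in Theorem 4 is exactly $\Delta$. ∎

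### 8.4 Open questions

We know of no example in which $\mathbf E\,\Delta$ grows faster than $\log n$, and it is natural to ask whether the exponent 17 can be replaced by 1. Our proof does not cover adjacency matrices of undirected graphs, where each edge contributes a matrix of rank two. It would be interesting to have an analogue of Theorem 2 in that case.

## References

[1] C. Bordenave, M. Lelarge and J. Salez, Matchings on infinite graphs, *Probab. Theory Related Fields* 157 (2013).

[2] A. Coja-Oghlan, A. Ergür, P. Gao, S. Hetterich and M. Rolvien, The rank of sparse random matrices, arXiv:1906.05757.

[3] A. Coja-Oghlan, P. Gao, M. Hahn-Klimroth, J. Lee, N. Müller and M. Rolvien, The full rank condition for sparse random matrices, arXiv:2112.14090.

[4] A. Coja-Oghlan and M. Rolvien, The rank of the random $k$-XORSAT matrix beyond satisfiability, arXiv:2610.26300.

[5] C. Cooper and A. Frieze, Rank of the vertex-edge incidence matrix of $r$-out hypergraphs, arXiv preprint (2021).

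[6] C. Cooper, A. Frieze and W. Pegden, On the rank of a random binary matrix, *Electron. J. Combin.* 26 (2019).

[7] M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh and M. Rink, Tight thresholds for cuckoo hashing via XORSAT, *Proc. ICALP* (2010).

[8] R. P. Dilworth, A decomposition theorem for partially ordered sets, *Ann. of Math.* 51 (1950).

[9] J. Edmonds, Systems of distinct representatives and linear algebra, *J. Res. Nat. Bur. Standards* 71B (1967).

[10] M. Glasgow, M. Kwan, A. Sah and M. Sawhney, The exact rank of sparse random graphs, arXiv:2303.05435.

[11] J. Huang, Invertibility of adjacency matrices for random $d$-regular graphs, *Duke Math. J.* 170 (2021).

[12] M. Lelarge, Bypassing correlation decay for matchings with an application to XORSAT, *Proc. IEEE Information Theory Workshop* (2013).

[13] Y.-Y. Liu, J.-J. Slotine and A.-L. Barabási, Controllability of complex networks, *Nature* 473 (2011).

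[14] A. Mészáros, The distribution of sandpile groups of random regular graphs, *Trans. Amer. Math. Soc.* 373 (2020).

[15] K. Murota, *Matrices and Matroids for Systems Analysis*, Springer (2000).

[16] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer (2003).

[17] Z. Yuan, C. Zhao, Z. Di, W.-X. Wang and Y.-C. Lai, Exact controllability of complex networks, *Nature Communications* 4 (2013).
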